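\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Primitives for the state sum cocycles of one parameter knot theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\begin{document}
\maketitle

\begin{abstract}
Let $M$ be the space of oriented knots in the solid torus whose projection into the annulus is an immersion. Fiedler defined five polynomial valued 1-cochains on $M$. By solving large systems of tetrahedron and cube equations he showed that they induce homomorphisms on $H_1(M)$ which vanish on the sliding classes.

We give a short proof without these equations. For each cochain we write down a sum over the crossings of a diagram whose change under every Reidemeister II or III move is a fixed non zero multiple of the cochain. Hence all five vanish on every loop (one of them modulo 2, as in Fiedler's statement). One factor in the printed definition of the cochain $S^-$ has to be corrected.
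\end{abstract}

\tableofcontents

\section{Introduction}

Knots are smooth and oriented, the plane is oriented counterclockwise, and crossings are signed by the right hand rule. We take the Kauffman bracket \cite{K2} as known. What we need about Kauffman's state model for the Alexander polynomial \cite{K1} is proved below.

Let $V=(\mathbb R^2\setminus 0)\times\mathbb R$. Let $M$ be the space of knots in $V$ whose projection into the annulus $\mathbb R^2\setminus 0$ is an immersion, and let $M^{braid}\subset M$ consist of the closed braids. A generic loop in $M$ is a cyclic sequence of Reidemeister II and III moves. A {\em sliding loop} carries a small curl once along the knot. Turning the solid torus around its core gives the {\em canonical loop}, which is defined up to sliding loops.

In \cite{F1} Fiedler attaches polynomials to the moves in five ways and sums them along a loop $\gamma$. The results are called $S(\gamma)$, $S^+(\gamma)$, $S^-(\gamma)$, $X(\gamma)$ and $\Phi(\gamma)$. His main result (Theorems 2--5 of \cite{F1}) is the following.

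\begin{quote}
The values of $S$, $S^\pm$, $\Phi$ and of $X$ modulo 2 depend only on the homology class of $\gamma$, and they are zero on sliding loops. Their values on the canonical loop are therefore invariants. On $M^{braid}$ the integral value of $X$ depends only on the homology class.
\end{quote}

His proof rests on the classification of the degenerations of diagrams in codimension two and on part of that in codimension three. The tetrahedron equation has 960 terms for the bracket. For the Alexander polynomial it takes 105 handwritten pages, which are not reproduced. The cube equations and the sliding loops are then treated case by case.

We stay in codimension one. Alter a diagram at a single crossing, take the state sum, and add over all crossings with suitable weights. In a Reidemeister move only the two or three crossings of the move can change the result, and the change is easy to compute. For the right weights it is a fixed multiple of Fiedler's contribution. So the sum along any loop telescopes to zero, and all the assertions above follow at once.

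We end the introduction with three remarks.

\begin{remark}
The vanishing itself is not a new assertion. After the computations with Bar-Natan \cite{BF}, Fiedler reported in \cite[Subsection 1.2]{F2} that the classes obtained from the state models are all trivial. No argument is given at that place, and we know of no published one. The same subsection contains a short verification of the positive tetrahedron equation for $\sigma_2-\sigma_1$ in the HOMFLYPT skein module. It also records Chu's observation that this solution is uninteresting for long knots. The related solution $\sigma_1^2-\sigma_2^2$ is studied in \cite{F4}. What we add are the explicit primitives and the proof that they give.
\end{remark}

\begin{remark}
The closest precedent for the method is due to Hass and Nowik \cite{HN}. They sum a link invariant over the smoothings of all crossings, and they observe that in a Reidemeister III move only the crossing of the top and bottom branches matters. The non oriented smoothing is used similarly in \cite{HH}. Sums over crossings weighted by homology classes go back to \cite{F3}. Our correction terms with Whitney indices are of the kind which expresses Arnold's invariants $J^\pm$, see \cite{N}. One may also view our sums as first order deformations of a state model, compare \cite{CCES}.
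\end{remark}

\begin{remark}
Two points concern the statement. First, the printed definition of $S^-$ in \cite{F1} disagrees by a factor $-A^6$ with Lemma 19 of that paper, from which it is derived. We follow the lemma. With the printed factor the theorem is false (Example \ref{ex}). Secondly, the coorientations, the corner weights and the names of the simplifications are given in \cite{F1} by figures. We did not have these figures and have recovered the conventions from the relations printed in the text. All five cochains are defined in full below, and Subsection \ref{dict} gives the translation.
\end{remark}

\section{Reidemeister moves and state models}

\subsection{Cochains and the labels of a crossing}

A {\em cochain} assigns to each Reidemeister II or III move a polynomial which changes sign when the move is reversed. Its value on a generic path is the sum over the moves. A function $F$ of generic diagrams has the {\em coboundary} $dF$, with value $F(D')-F(D)$ on the move $D\to D'$. Clearly $dF$ is zero on every loop.

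We always describe a move of type II in the direction which creates a bigon. It is {\em direct} if the two branches point the same way, and {\em inverse} otherwise. The new crossings are called $c_+$ and $c_-$ according to their signs.

Let $c$ be a crossing of a knot diagram $D$ and let $w(c)$ be its sign. The oriented smoothing of $c$ splits $D$ into two loops. Take the one which leaves $c$ on the upper branch and returns on the lower one. Let $[c]$ be its winding number around $0$. Let $n(c)$ be its Whitney index in the annulus, i.e.\ its rotation number minus $[c]$. This is also the signed number of its contractible Seifert circles.

\begin{lemma}\label{labels}
The labels $w(c)$, $[c]$, $n(c)$ are constant along a path in $M$ as long as the crossing $c$ exists. In a move of type II we have $[c_-]=[c_+]$. Moreover, $n(c_-)=n(c_+)$ if the move is direct and $n(c_-)=n(c_+)+1$ if it is inverse.
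\end{lemma}
{\em Proof:\/} The labels are integers which vary continuously. In a direct move the loops of $c_+$ and $c_-$ differ only by the side of the bigon along which they run. In an inverse move, the loop of the crossing where the upper branch enters the bigon is the other loop with the bigon added as a curl. That crossing is $c_-$ if the bigon is oriented counterclockwise, and it is $c_+$ otherwise. $\Box$

\subsection{The vanishing triangle and the types of triple points}

A move of type III replaces a tangle $T$ in a disc by a tangle $T'$. Up to orientations, $T'$ is $T$ turned by the angle $\pi$. Let $d$ be the crossing of the highest with the lowest branch, and put $w=w(d)$.

Call a vertex of the triangle {\em lateral} if the triangle lies there between an incoming and an outgoing branch. Either exactly one vertex is lateral and the move is {\em braid-like}, or all three are and it is {\em star-like}.

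Of the two smoothings of a vertex, one {\em opens} the triangle into the opposite corner and the other {\em closes} it. The oriented smoothing is the closing one exactly at lateral vertices. Put $\kappa(c)=1$ if the $A$-smoothing of $c$ closes, and $\kappa(c)=-1$ otherwise. Thus $\kappa(c)=w(c)$ at a lateral vertex and $\kappa(c)=-w(c)$ at any other. These data are the same for $T$ and $T'$.

If a side of the triangle is the upper branch at both ends, or the lower branch at both ends, then $\kappa$ has opposite values at its ends. Both sides at $d$ are of this kind. Hence
\begin{equation}\label{kappa}
\kappa(c)=-\kappa(d)\quad\mbox{for the two vertices } c\ne d .
\end{equation}
This determines the signs in the following table, where the types are numbered as in \cite{F1}. We put $\varphi=1$ if $d$ is lateral and $\varphi=A^{2w}$ otherwise, and we put $f=A^{3-3w}\varphi$.

\begin{center}
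\begin{tabular}{l|cccc|cc}
 & \multicolumn{4}{c|}{braid-like} & \multicolumn{2}{c}{star-like}\\
type & 1 & 5, 7 & 3, 4 & 8 & 2 & 6\\ \hline
$w$ & $+$ & $+$ & $-$ & $-$ & $+$ & $-$\\
$d$ lateral & yes & no & no & yes & yes & yes\\
other two signs & $++$ & $+-$ & $+-$ & $--$ & $--$ & $++$\\
$f$ & $1$ & $A^2$ & $A^4$ & $A^6$ & $1$ & $A^6$
\end{tabular}
\end{center}

In a braid-like move the lateral vertex and at least one other vertex have the sign $w$. In $M^{braid}$ only braid-like moves and direct moves occur.

The six ends of $T$ cut the boundary of the disc into six {\em sectors}. Let $u_c$ be the sector which faces the triangle of $T$ across the vertex $c$, and let $u'_c$ be the antipodal sector. The move exchanges the roles of $u_c$ and $u'_c$. We use the following chord diagrams in the disc:
\begin{itemize}
\item $E$ consists of three disjoint chords which cut off the three sectors $u_c$;
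\item $Y_c$ consists of a chord which cuts off $u_c$ and of two chords which cross each other once;
\item $E'$ and $Y'_c$ are defined likewise with $u'_c$ in place of $u_c$;
\item $B$ consists of three disjoint chords, two of which cut off $u_d$ and $u'_d$.
\end{itemize}
Note that $B$ is the same for $T$ and for $T'$.

\subsection{The bracket with one double point}

Put $\delta=-A^2-A^{-2}$ and $z=A^{-2}-A^2$. In a Kauffman state in the annulus, a contractible circle counts $\delta$ and an essential circle counts $h$, as in \cite{HP}.

Following \cite{F1}, we allow a diagram to have one double point which is never smoothed. The curve of a state through this point consists of two loops. If one loop is contractible, the curve counts as the other loop would. If both are essential, it counts $r^js^k$, where $j$ and $k$ are the numbers of essential circles inside and outside of it.

The resulting bracket lies in $\mathbb Z[A^{\pm1},h,r,s]$. A small curl at the double point can be erased without any factor. Kauffman's local argument shows that the bracket is invariant under moves of type II and III away from the double point.

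Let $D_c^0$, $D_c^\infty$ and $D_c^\times$ be $D$ with the crossing $c$ replaced by its oriented smoothing, by its other smoothing, and by a double point. Thus
\begin{equation}\label{bracket}
\br{D}=A^{w(c)}\br{D_c^0}+A^{-w(c)}\br{D_c^\infty}.
\end{equation}
For a tangle $Z$ in the disc of a move, $\br Z$ means the bracket of the whole diagram with $Z$ inserted. For a move of type III we put
\[
\eps=\br{E'}-\br{E},\qquad y_c=\br{Y'_c}-\br{Y_c}.
\]
These change sign when the move is reversed. For a move of type II, $C_0$ is the tangle in which the two branches are joined by a turning arc at each end of the bigon. The tangle $C_x$ is the one in which they meet in a single double point.

\subsection{The state model for the Alexander polynomial}

Regard the annulus as a sphere with two punctures, and let $D$ be an oriented link diagram in it. Treat the regions of $D$ in the sphere as commuting variables with square zero. A region containing a puncture is {\em starred}, and its variable is set to $0$.

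At a crossing $c$ with both branches pointing upwards, let $L,R,P,Q$ be the regions on the left, right, top and bottom. Put
\[
\ell_c=L+R+A^{w(c)}P-A^{-w(c)}Q .
\]
The {\em top coefficient} of a polynomial is the coefficient of the product of all unstarred regions. Define $\nabla(D)$ as the top coefficient of
\[
\prod_c\ell_c\;\prod_U(2U)^{k(U)},
\]
where the region $U$ has $k(U)+1$ boundary components.

For a connected diagram the second product is $1$, and $\nabla$ is Kauffman's sum over the placements of markers. The second product only serves to handle the disconnected diagrams which arise from smoothing. By Euler's formula the degree of the whole product is the number of regions minus two. In particular $\nabla(D)=0$ if both punctures lie in one region. Put $\zeta=A-A^{-1}$.

\begin{lemma}\label{alex}
$\nabla$ is invariant under all Reidemeister moves in the annulus, and $\nabla(D_+)-\nabla(D_-)=\zeta\,\nabla(D_0)$ for every skein triple.
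\end{lemma}

The proof is in Subsection \ref{proofalex}.

Let a knot diagram have one triple point, and let $m$ be a quadratic polynomial in the six sectors there. We write $\{m\}$ for the top coefficient of $m\prod\ell_c$, where $c$ runs over the ordinary crossings. So a monomial places two markers at the triple point.

At a braid-like triple point with branches pointing upwards, the sectors are called $L$, $R$ (left, right), $P_1,P_2$ (top, from the left) and $Q_1,Q_2$ (bottom, from the left). A bar denotes the left-right reflection.

\section{Main results}

\subsection{The cochains $S$, $S^+$ and $S^-$}

\begin{definition}
$S$ is zero on moves of type II. On a move of type III its value is $-f\eps\,A^{-8n(d)}t^{[d]}$.
\end{definition}

\begin{theorem}\label{thS}
We have $dF_S=(A^2-A^{-6})\,S$, where
\[
F_S(D)=\sum_c w(c)A^{-8n(c)}t^{[c]}\Big((1+A^{-4})A^{3-3w(c)}\br{D_c^\infty}-A\br D\Big).
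\]
\end{theorem}

\begin{definition}
Let $v=\pm1$. On a move of type III the value of $S^v$ is $-vz\varphi\eps\,t^{[d]}$ if $w=v$, and zero otherwise. On a direct move it is $A^{3v}\br{C_0}t^{[c_+]}$. On an inverse move it is $-A^{-v}\br{C_0}t^{[c_+]}$.
\end{definition}

\begin{theorem}\label{thSpm}
We have $dF^v=S^v$, where
\[
F^v(D)=-\sum_{w(c)=v}t^{[c]}\br{D_c^\infty}-A^v\br D\sum_c w(c)n(c)t^{[c]}.
\]
\end{theorem}

\subsection{The cochain $X$}

\begin{definition}
On a braid-like move with lateral vertex $o$ and other vertices $a,b$, the value of $X$ is $f\,(A^{4w}y_o+y_a+y_b)$. On a star-like move it is $A^{3+w}\sum_c y_c$. On a direct move it is $(A+A^5)\br{C_x}$, and on an inverse move it is zero.
\end{definition}

\begin{theorem}\label{thX}
Let
\[
F_X(D)=z\sum_cA^{3-w(c)}\br{D_c^\times}+\Big((1+2A^2)F^+(D)-(A^6+2A^4)F^-(D)\Big)\Big|_{t=1}.
\]
Then $dF_X=zX$ on braid-like moves and on direct moves, and $dF_X\equiv zX$ modulo 2 on all moves.
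\end{theorem}

\subsection{The cochain $\Phi$}

\begin{definition}
$\Phi$ is zero on moves of type II. On a braid-like move $\sigma_1^{\pm1}\sigma_2^{\pm1}\sigma_1^{\pm1}\to\sigma_2^{\pm1}\sigma_1^{\pm1}\sigma_2^{\pm1}$ its value is $\{m-\bar m\}$, where
\[
m=(A+A^{-1})P_1Q_2+LP_2+LQ_2+P_2Q_2 .
\]
On a star-like move its value is $\sum\{u_au_b-u'_au'_b\}$, summed over the three pairs of vertices.
\end{definition}

\begin{theorem}\label{thPhi}
We have $dF_\Phi=\zeta\,\Phi$, where
\[
F_\Phi(D)=-\sum_cw(c)\nabla(D_c^0)-\zeta\,\nabla(D)\Big(\#\{c:w(c)=1\}+\sum_cw(c)n(c)\Big).
\]
\end{theorem}

\subsection{Fiedler's theorems and an example}\label{dict}

\begin{corollary}\label{cor}
On every generic loop in $M$ the cochains $S$, $S^+$, $S^-$, $\Phi$ vanish, and $X$ vanishes modulo 2. On every generic loop in $M^{braid}$, $X$ vanishes over the integers. In particular, these values depend only on the homology class, are zero on sliding loops, and are well defined on the canonical class.
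\end{corollary}
{\em Proof:\/} A coboundary vanishes on loops. The factors $A^2-A^{-6}$, $z$ and $\zeta$ are not zero divisors, and $z$ is not one modulo 2 either. $\Box$

\medskip
Here is the translation into the notation of \cite{F1}. Its conventions are read off from Lemmas 7, 16, 17, 19--21, Remark 11 and Subsection 4.2 there. Let $\theta=1$ for the types 1--4 and $\theta=-1$ for the types 5--8.
\begin{itemize}
\item A braid-like move in the direction of Definition 4 has $sign(p)=\theta$. The creation of a bigon is positive for the autotangencies 1 (direct) and 4 (inverse), and negative for 2 (direct) and 3 (inverse).
\item For a braid-like move in that direction, $C_1=E$, $C_3=Y_o$ and $\{C_4,C_5\}=\{Y'_a,Y'_b\}$. A bar exchanges primed and unprimed diagrams. For all eight types, $sign(p)(\br{C_1}-\br{\bar C_1})=-\theta\eps$. At star-like points $X$ uses all six diagrams $Y_c,Y'_c$, and their signs do not matter modulo 2.
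\item The braid-like markings $C_1,\dots,C_4$ are the four monomials of $m$, in that order. At a star-like point $C_2,C_3,C_4$ are the pairs from one alternating triple of sectors, and the barred markings are the pairs from the other. The triple is the one which gives the sign in Definition 4.
\item The weight functions are $f_S=\theta f$ and $g_i=\theta$, except that $g_1=0$ for star-like types. For braid-like types $f_3=-\theta A^{4w}f$ and $f_4=f_5=\theta f$. For star-like types $f_3=f_4=f_5=A^{3+w}$.
\end{itemize}
With these substitutions Definitions 11, 14, 17 and 20 of \cite{F1} become our Definitions 1--4, apart from the factor in $S^-$. So Corollary \ref{cor} contains Theorems 2--5 of \cite{F1}. It also shows that the non zero value of $S$ reported in Example 1 of \cite{F1} is an error, in agreement with \cite{F2}.

\begin{example}\label{ex}
Lemma 19 of \cite{F1} pairs the autotangency weight $A^{-3}$ with the weight $1$ at triple points of type 8, as we do. Definition 14 of \cite{F1} prints $f_S(8)=-A^6$ instead, which multiplies the whole type III part of $S^-$ by $-A^6$. Consider the loop of closed 3-braids
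\[
\sigma_1\sigma_2^{-1}\to\sigma_2^{-1}\sigma_2\sigma_1\sigma_2^{-1}\to\sigma_2^{-1}\sigma_1^{-1}\sigma_2\sigma_1\to\sigma_1\sigma_2^{-1}\sigma_1^{-1}\sigma_1\to\sigma_1\sigma_2^{-1}.
\]
It is a small circle around a diagram in which a branch passes through an autotangency, so it is contractible. Let $e_i$ be the Temperley--Lieb generators and let $c$ be one of the new crossings. The type II part of $S^-$ on this loop is
\[
\tau=A^{-3}t^{[c]}\big(\br{e_2\sigma_1\sigma_2^{-1}}-\br{\sigma_1\sigma_2^{-1}e_1}\big)=A^{-3}t^{[c]}(A^6-A^{-6})h .
\]
By Corollary \ref{cor} the type III part is $-\tau$. Hence the printed formula gives $(1+A^6)\tau\ne0$.
\end{example}

\begin{remark}
Definition 18 of \cite{F1} divides by 2 the part of $X$ which is free of $r$ and $s$. This rests on the canonical loop having the form $\eta\cdot\rho(\eta)$, where $\rho$ is the half turn around the core and $\eta$ is a path from $D$ to $\rho D$. The halved part is then the corresponding part of $X(\eta)$.

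This too vanishes modulo 2. Indeed, $\rho$ preserves signs and $A$-smoothings, exchanges $r$ with $s$, and exchanges the two loops at each crossing. It also changes the sign of Whitney indices. Thus the Whitney index $n(D)$ is zero, and $n(\rho c)=n(c)-n(D)=n(c)$. So $F_X(\rho D)$ is $F_X(D)$ with $r$ and $s$ exchanged, and the claim follows from $zX(\eta)\equiv F_X(\rho D)-F_X(D)$.
\end{remark}

\section{Proofs}

Suppose that a crossing $c$ takes no part in a move. Then $\br{D_c^\infty}$, $\br{D_c^\times}$ and $\nabla(D_c^0)$ are unchanged, and so are the labels of $c$. The values $\br D$ and $\nabla(D)$ never change. Hence in each theorem we only have to consider the crossings of the bigon or of the triangle. We write $\Delta$ for the change in a move of type III.

\subsection{$S$, $S^+$ and $S^-$ as coboundaries}

\begin{lemma}\label{two}
Let $D$ be the diagram after a move of type II, and let $c$ be the new crossing of sign $v$. Then
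\[
\begin{array}{l|l|l}
 & \br{D_c^\infty} & \br{D_c^\times}\\ \hline
\mbox{direct} & -A^{3v}\br{C_0} & A^{-v}\br{C_x}+A^{v}\br{C_0}\\
\mbox{inverse} & A^{-v}\br{C_0}+A^v\br D & A^{v}\br{C_x}+A^{-v}\br{C_0}
\end{array}
\]
\end{lemma}
{\em Proof:\/} Multiply 2-string tangles along the bigon. We have $C_0^2=\delta C_0$ and $C_xC_0=C_0C_x=C_0$. In the direct case the $\infty$-smoothing of $c$ is $C_0$, and the other crossing is $A^{-v}+A^vC_0$. In the inverse case the $\infty$-smoothing is $1$, and the other crossing is $A^{-v}C_0+A^v$. $\Box$

\begin{lemma}\label{three}
In a move of type III, $\Delta\br{D_d^\infty}=wz\varphi\eps$. For $c\ne d$ we have $\Delta\br{D_c^\infty}=0$ and $\Delta\nabla(D_c^0)=0$.
\end{lemma}
{\em Proof:\/} If we switch a vertex $c\ne d$, the three branches are still ordered by height, so the move is still a Reidemeister move. By (\ref{bracket}) both $A^{\pm1}\br{D_c^0}+A^{\mp1}\br{D_c^\infty}$ are unchanged. Hence so is $\br{D_c^\infty}$. The skein relation gives the same for $\nabla(D_c^0)$.

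Now put $\kappa=\kappa(d)$, close $d$, and expand the other two vertices using (\ref{kappa}). Closing both gives $E$ and a small circle, closing exactly one gives $E$, and opening both gives $B$. The result is
\[
(A^{-2\kappa}\delta+2)\br E+A^{2\kappa}\br B=(1-A^{-4\kappa})\br E+A^{2\kappa}\br B .
\]
So the bracket with $d$ closed changes by $(1-A^{-4\kappa})\eps$. Since $\br D$ is constant, the bracket with $d$ opened changes by $-A^{2\kappa}(1-A^{-4\kappa})\eps=\kappa z\eps$.

If $d$ is lateral, the $\infty$-smoothing opens and $\kappa=w$, which gives $wz\eps$. Otherwise it closes and $\kappa=-w$, which gives $(1-A^{4w})\eps=wzA^{2w}\eps$. $\Box$

\medskip
{\em Proof of Theorem \ref{thS}:\/} By Lemma \ref{three}, a move of type III changes $F_S$ by $(1+A^{-4})zf\eps\,A^{-8n(d)}t^{[d]}$, and $-(1+A^{-4})z=A^2-A^{-6}$.

For moves of type II we use Lemmas \ref{labels} and \ref{two}. In a direct move the expression in parentheses is the same for $c_+$ and $c_-$, so their terms cancel. In an inverse move it equals
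\[
(A^{-1}+A^{-5})\br{C_0}+A^{-3}\br D
\]
for $c_+$, and $A^8$ times this for $c_-$. As $n(c_-)=n(c_+)+1$, the terms cancel again. $\Box$

\medskip
{\em Proof of Theorem \ref{thSpm}:\/} By Lemma \ref{labels} the sum $\sum w(c)n(c)t^{[c]}$ changes only in inverse moves, and there by $-t^{[c_+]}$. This cancels the term $A^v\br D$ of Lemma \ref{two}. The remaining terms of Lemmas \ref{two} and \ref{three} give exactly the values of $S^v$. $\Box$

\subsection{$X$ as a coboundary}

{\em Proof of Theorem \ref{thX}:\/} Put $G=\sum_cA^{3-w(c)}\br{D_c^\times}$. Let $K$ be the second summand of $F_X$, so that $F_X=zG+K$. By Theorem \ref{thSpm},
\[
dK=\left\{\begin{array}{ll}
-zf(1+2A^{2w})\,\eps & \mbox{for type III},\\
-2A^3z\,\br{C_0} & \mbox{for direct moves},\\
-z(A+A^5+2A^3)\br{C_0} & \mbox{for inverse moves}.
\end{array}\right.
\]
By Lemma \ref{two}, $dG=(A+A^5)\br{C_x}+2A^3\br{C_0}$ for a direct move, and $dG=2A^3\br{C_x}+(A+A^5)\br{C_0}$ for an inverse move. Hence $dF_X=zX$ in the first case, and $dF_X=2A^3z(\br{C_x}-\br{C_0})\equiv0$ in the second.

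For a move of type III it remains to show that
\begin{equation}\label{dG}
dG=X+f(1+2A^{2w})\,\eps,
\end{equation}
exactly in the braid-like case and modulo 2 in the star-like case.

Let $i,j,k$ be the vertices, with signs $w_i$ and with $\kappa_i=\kappa(i)$. Make $i$ a double point and expand $j$ and $k$. Closing both gives $E$ with a curl, and opening both gives $Y'_i$. Closing only $j$ gives $Y_j$, and closing only $k$ gives $Y_k$. The same holds for $T'$ with the primes exchanged. Therefore
\begin{equation}\label{flat}
\Delta\br{D_i^\times}=A^{\kappa_j+\kappa_k}\eps-A^{-\kappa_j-\kappa_k}y_i+A^{\kappa_j-\kappa_k}y_j+A^{\kappa_k-\kappa_j}y_k .
\end{equation}

In the braid-like case put $\alpha=w_a$ and $\beta=w_b$. Then $w_o=\kappa_o=w$, $\kappa_a=-\alpha$, $\kappa_b=-\beta$, and $f=A^{3-w-\alpha-\beta}$ by the table. Adding the three expressions (\ref{flat}) with the weights $A^{3-w_i}$ gives
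\[
dG=f(1+2A^{2w})\eps+f(y_a+y_b)+A^3\big(A^{w+\beta-\alpha}+A^{w+\alpha-\beta}-A^{\alpha+\beta-w}\big)y_o .
\]
We may assume $\alpha=w$. The coefficient of $y_o$ is then $A^{3+2w-\beta}=A^{4w}f$, which proves (\ref{dG}).

In the star-like case $\kappa_i=w_i$ for all $i$, and the signs are $w,-w,-w$. Adding gives
\[
dG=(A^{3-3w}+2A^{3+w})\eps+\sum_i\big(2A^{3+w_i-w_j-w_k}-A^{3+w}\big)y_i .
\]
Since $f=A^{3-3w}$, this is (\ref{dG}) modulo 2. $\Box$

\subsection{$\Phi$ as a coboundary}\label{proofalex}

We use the following {\em joining rule}: connecting two regions $U,U'$ by a band has the same effect on top coefficients as keeping them apart and multiplying by $U+U'$.

Indeed, suppose that $U$ and $U'$ are distinct and unstarred. The top coefficient of $(U+U')\Pi$ collects the terms of $\Pi$ which contain exactly one of them, just as identifying the two variables does. If only $U$ is starred, both procedures set $U'=0$ in $\Pi$. If both are starred, both give zero. In these three cases the numbers $k(U)$ and $k(U')$ add up. Finally, if $U=U'$, the band creates a new boundary component, and $2U$ is the extra factor in the definition of $\nabla$.

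\medskip
{\em Proof of Lemma \ref{alex}:\/} The oriented smoothing connects $P$ with $Q$. The forms $\ell_c$ of a positive and of a negative crossing differ by $\zeta(P+Q)$. This gives the skein relation.

In each Reidemeister move let $I$ be the vanishing region. We extract the coefficient of $I$. For a curl it is $1$, since $I$ is a left or right corner.

For a bigon let $U,U'$ be the regions beyond its tips. With suitable names $L,R$ for the regions at its sides, the two crossings contribute
\[
\begin{array}{ll}
(L+R+A^vI-A^{-v}U)(L+R+A^{-v}U'-A^vI) & \mbox{(direct)},\\[2pt]
(I+U+A^vL-A^{-v}R)(I+U'+A^{-v}R-A^vL) & \mbox{(inverse)}.
\end{array}
\]
In both cases the coefficient of $I$ is $U+U'$, and the joining rule applies.

The braid $\sigma_1\sigma_2\sigma_1$ contributes
\[
(L+Q_2+AI-A^{-1}Q_1)(I+R+AP_2-A^{-1}Q_2)(L+P_2+AP_1-A^{-1}I).
\]
The coefficient of $I$ is $\zeta LR+A^3P_1P_2-A^{-3}Q_1Q_2+q+\bar q$, where
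\[
q=ALP_1+A^2LP_2-A^{-1}LQ_1+A^{-2}LQ_2-P_1Q_1 .
\]
This is invariant under the left-right reflection, so it is also the coefficient for $\sigma_2\sigma_1\sigma_2$.

The other seven moves of type III follow from this one in the usual way (see e.g.\ \cite{P}). Two moves of type II convert a move of type III into one in which any chosen vertex has the opposite sign, as in the loop of Example \ref{ex}. $\Box$

\medskip
{\em Proof of Theorem \ref{thPhi}:\/} We first express $\Phi$ through $\nabla$. Insert $\sigma_1$ in place of a braid-like triple point. This connects $P_2$ with $Q_2$, so
\[
\nabla(\sigma_1)=\{(P_2+Q_2)(L+P_2+AP_1-A^{-1}Q_1)\}.
\]
Subtracting the reflected formula gives $\Phi=\nabla(\sigma_1)-\nabla(\sigma_2)$.

At a star-like point, $E'$ connects the three sectors $u_c$. So $\nabla(E')=\{(u_i+u_j)(u_j+u_k)\}=\sum\{u_au_b\}$, and likewise for $E$. Hence $\Phi=\nabla(E')-\nabla(E)$.

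By Lemma \ref{three}, a move of type III changes $F_\Phi$ by $-w\,\Delta\nabla(D_d^0)$. We compute this with the skein relation $\sigma_i^{-w}=\sigma_i^w-w\zeta$, which also gives $\sigma_2^w-\sigma_1^w=\sigma_2-\sigma_1$. There are three cases.

(1) The move is braid-like and $d$ is lateral. Smoothing $d$ in $T'$ and in $T$ gives the difference $\sigma_2^{2w}-\sigma_1^{2w}=w\zeta(\sigma_2-\sigma_1)$.

(2) The move is braid-like and $d$ is not lateral. Up to reading the words backwards, it is $\sigma_1^w\sigma_2^w\sigma_1^{-w}\to\sigma_2^{-w}\sigma_1^w\sigma_2^w$, with $d$ the first letter on the left and the last on the right. The difference is $\sigma_2^{-w}\sigma_1^w-\sigma_2^w\sigma_1^{-w}=w\zeta(\sigma_2-\sigma_1)$.

(3) The move is star-like. Smoothing $d$ leaves a clasp of two crossings of sign $-w$. Switching one of them gives $B$ after a move of type II. Smoothing it gives $E$ with a curl. So $\nabla(D_d^0)=\nabla(B)-w\zeta\nabla(E)$, and the difference is $-w\zeta(\nabla(E')-\nabla(E))$.

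In each case $\Delta\nabla(D_d^0)=-w\zeta\Phi$, and therefore $dF_\Phi=\zeta\Phi$.

It remains to consider moves of type II. By Lemma \ref{labels}, the integer in parentheses in $F_\Phi$ increases by $1$ in a direct move and is unchanged in an inverse move. In a direct move $\nabla(D^0_{c_+})-\nabla(D^0_{c_-})=\nabla(\sigma^{-1})-\nabla(\sigma)=-\zeta\nabla(D)$, so the two terms of $F_\Phi$ change by opposite amounts. In an inverse move both smoothings give $C_0$ with a curl, so their contributions cancel. Hence $dF_\Phi=0$ in both cases. $\Box$

\end{document}
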